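# Nash Equilibrium Characterizes Standard Secure Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halpern and Pass proved that preserving Nash equilibria in games with costly computation is equivalent to *weak* secure computation, in which the simulator may depend on the input length, the input distribution and the distinguisher. They asked for a notion of implementation that matches the standard order of quantifiers. We give one. If the input length may be part of the type and each player's program is run in two independent sessions, preserving equilibria is equivalent to standard security: one uniform simulator works for all lengths, inputs and distinguishers. This holds for perfect, statistical and computational security, and neither extension of the games can be dropped. We also strengthen the theorem for the original games, and determine exactly how program length must be charged for those games to imply security with a single polynomial-size simulator.

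## 1. Introduction

### Previous results

A protocol is a *strong universal implementation* of a mediator if, whenever honest play or abstention is a robust best response with the mediator, it remains an approximate best response in the protocol.

The main theorem of Halpern and Pass [HP, Theorems 4.2 and C.1] equates this with a weak form of the precise secure computation of Micali and Pass [MP]. Its quantifiers are

$$\forall\,\text{adversary}\quad\forall\,\text{length, input distribution, distinguisher}\quad\exists\,\text{simulator}.$$

They point out that this order loses deniability, and ask for a game-theoretic notion corresponding to the standard order [HP, Section 5]. The closest related results are the following.

- Ciobotaru [Cio] characterized weak stand-alone security game-theoretically. This removes the dependence on the input distribution, but the simulator still depends on the distinguisher.
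- Asharov, Canetti and Hazay [ACH] characterized secrecy and correctness by equilibria, for two parties with fail-stop faults.
- Chung, Lui and Pass [CLP] used the minimax theorem to exchange the quantifiers for relaxed variants of zero knowledge. Under a complexity assumption, they showed that the exchange fails for the standard notion.
- Hofheinz and Unruh [HU] separated the two orders for statistical and computational reactive simulatability.

### What is new

**Theorem 1** answers the question of Halpern and Pass. It keeps their solution concept, enlarges the class of games, and obtains

$$\forall\,\text{adversary}\quad\exists\,\text{simulator}\quad\forall\,\text{length, input, distinguisher}.$$

**Theorem 2** keeps their games and strengthens the conclusion. With Levin's cost measure, their notion already gives a single polynomial-size simulator with negligible error. With a subexponential charge for program length, it does not.

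**Theorem 3** shows that the new hypotheses of Theorem 1 are necessary, and that its square-root loss in the error has the optimal exponent.

The main proof has two ideas. First, a one-session payoff is linear in the outcome distribution, so the errors of different simulators can cancel. Two sessions allow a penalty for the *squared* error, by the product-of-independent-samples estimator used in two-sample testing [GBRSS]. Second, a test at one fixed length eliminates all but finitely many programs. If each survivor fails some test, these finitely many tests combine into one game.

## 2. Definitions

### Executions

We follow [HP]. Fix a functionality $f$ with $n$-bit inputs and outputs, and a mediator computing $f$ that replaces missing or malformed inputs by $0^n$. Fix a protocol $\Pi$ whose honest outputs are distributed exactly as those of $f$.

Both security and implementation are conjunctions over the allowed coalitions, so we fix one nonempty coalition $Z$. All other players are honest. The *real* execution uses $\Pi$, and the *ideal* execution uses the mediator.

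An *input* is $\xi=(n,x,z)$, where $x$ lists the players' inputs and $z$ is an auxiliary string. The coalition runs one machine, which receives $n,x_Z,z$. Machines halt with probability 1, and PPT means probabilistic time polynomial in $n$.

A machine writes an *action*, consisting of the outputs of the players in $Z$, and a private *report*. Its *view* $v$ records everything it reads, including coins. At a given length, the view determines the action, written $M(v)$, and the report.

The machine $\bot$ does nothing. Its action, report and view are blank, and no other machine has a blank view. Let $P$ and $\Lambda$ be the coalition's honest machines in the real and ideal executions. Their reports are blank.

Fix a player $i\in Z$ and an efficient, nonblank encoding of pairs. For $M\ne\bot$, define two machines that interact exactly as $M$ does:

- $M^\uparrow$ replaces player $i$'s output $y_i$ by $\langle y_i,v\rangle$, where $v$ is its view.
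- $M^\downarrow$ outputs $y_i$ for player $i$ and reports $v$ whenever $M$ would output $\langle y_i,v\rangle$ for that player.

Fix a class $\mathcal M$ of machines that contains $\bot,P,\Lambda$ and is closed under these operations. The main examples are all machines and all PPT machines.

### Costs

A cost function assigns an integer $C_n(M,v)\ge0$ to each machine and view. We assume:

- **(C1)** $C_n(M,v)=0$ if and only if $M=\bot$.
- **(C2)** $P$ and $\Lambda$ have the same cost $c_0(n)$ on all views.
- **(C3)** For $M\neq\bot$, both $C_n(M^\uparrow,v)$ and $C_n(M^\downarrow,v)$ are at most $q(C_n(M,v))$. Here $q$ is a fixed nonzero polynomial with nonnegative integer coefficients and $q(0)=0$.
- **(C4)** For each $n$ and $c$, only finitely many machines have $C_n(M,v)\le c$ for some $v$.

Conditions (C1)–(C3) are the hypotheses of [HP], relaxed to allow the overhead $q$. Condition (C4) holds, for example, if the cost is at least the program length. It also appears in [HP, end of Appendix B]. As in [HP], the other players' costs are constant, so we omit them.

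A *precision function* $p(n,c)$ is nondecreasing in $c$, with $p(n,c)\ge c$ and $p(n,0)=0$. Put

$$p^*(n,c)=q\bigl(p(n,q(c))\bigr).$$

For concrete costs we use a standard encoding of programs. Wrapping $M$ in fixed code with a hard-wired string $w$ adds $O(|w|+1)$ bits to its length $|M|$, and emulation has polynomial overhead.

### Sizes and errors

A function into $[0,1]$ has *size at most $s$* if it is the acceptance probability of a program of length and running time at most $s$. Every function has size at most $\infty$. We allow these programs coins of arbitrary fixed bias. Up to negligible error, this measure is polynomially equivalent to circuit size.

An *error* is a function $\varepsilon(n,s)\ge0$, nondecreasing in $s$. There are three *levels*:

- **perfect:** $\varepsilon=0$;
- **statistical:** $\varepsilon$ is independent of $s$ and negligible in $n$;
- **computational:** $\varepsilon(n,n^a)$ is negligible for every constant $a$.

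An *adversary* is a machine in $\mathcal M$. At the computational level, adversaries are restricted to be PPT, and $C_n(A,v)$ is assumed to be polynomial-time computable for each PPT $A$.

Throughout, $\sigma(n,s)$ denotes a sufficiently large polynomial, which may depend on the adversary, and $\sigma(n,\infty)=\infty$. At the first two levels, sizes are irrelevant and may all be taken to be $\infty$.

### Security

Fix an adversary $A$. The real outcome $\mathrm{Real}(\xi)=(y,v)$ consists of all players' outputs and the view of $A$.

Run $S\in\mathcal M$ in the ideal execution, obtaining outputs $y$, report $v$ and its own view $\tilde v$. The run *succeeds with precision $p$* if $v$ is a view of $A$ at length $n$, $y_Z=A(v)$, and

$$C_n(S,\tilde v)\le p(n,C_n(A,v)).$$

Let $\mathrm{Sim}_S(\xi)$ be $(y,v)$ on success and $\mathsf{fail}$ otherwise. A *test* is a function $D$ from outcomes to $[0,1]$, extended by $D(\mathsf{fail})=0$. Put

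$$\delta(S;\xi,D)=\mathbb E D(\mathrm{Real}(\xi))-\mathbb E D(\mathrm{Sim}_S(\xi)).$$

**Definition.** $\Pi$ is *secure with precision $p$* if, for every adversary $A$, there are $S\in\mathcal M$ and an error $\varepsilon$ of the given level such that

$$|\delta(S;\xi,D)|\le\varepsilon(n,s)$$

for all $n$, all inputs $\xi$ of length $n$, and all tests $D$ of size at most $s$.

This is the standard order of quantifiers of [HP, Definition A.1], with two conventions. As in textbook definitions, the negligible error may depend on the adversary. Also, the precision bound may fail, but the test $D\equiv1$ bounds the probability of failure by the error.

### Games

A *$k$-session game* has a countable set of type profiles $\tau$ with a prior. Each $\tau$ specifies:

- an input $\xi_\tau$ of length $n_\tau$;
- a utility $u_\tau(a^1,c^1,\dots,a^k,c^k)\in[0,1]$, nonincreasing in each $c^j$;
- a bound $s_\tau$ on the size of $u_\tau$.

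The coalition chooses one machine, and nature draws $\tau$. Then $k$ sessions are run on $\xi_\tau$, using fresh copies of all machines and independent coins. In session $j$, the output vector is $a^j$ and the coalition's cost is $c^j$. Write $U^{\rm re}(M)$ and $U^{\rm id}(M)$ for the expected utilities in the real and ideal executions.

A *$p$-speedup* is an integer-valued function $C'$ with $0\le C'_n\le C_n\le p(n,C'_n)$ pointwise. It automatically satisfies (C1). A machine is *robust* in a game if, under every $p$-speedup, it maximizes the ideal expected utility over $\mathcal M$.

**Definition.** $\Pi$ is a *$p$-implementation* for a class of games if every adversary $A$ has an error $\varepsilon_A$ of the given level such that, in every game in the class:

- **(I1)** if $\Lambda$ is robust, then $U^{\rm re}(A)\le U^{\rm re}(P)+\mathbb E_\tau\varepsilon_A(n_\tau,s_\tau)$;
- **(I2)** if $\bot$ is robust, then $U^{\rm re}(A)\le U^{\rm re}(\bot)+\mathbb E_\tau\varepsilon_A(n_\tau,s_\tau)$.

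These are the two clauses of strong universal implementation. The error may depend on the deviation, as in the computational equilibria of [DHR].

A game is *fixed-length* if $(n_\tau,s_\tau)$ is constant. The games of [HP] are the one-session, fixed-length games, which we call the *original games*. In the games we construct, nature's type can carry the utility's program and coins, so randomized utilities are only a convenience.

## 3. Results

**Theorem 1.** Assume (C1)–(C4), and fix any of the three levels.

(a) If $\Pi$ is secure with precision $p$, then for every fixed $k$ it is a $p$-implementation for $k$-session games.

(b) If $\Pi$ is a $p$-implementation for two-session games, then it is secure with precision $p^*$. For $A\ne\bot$, the simulation error is

$$O_A\!\left(\sqrt{\varepsilon_{A^\uparrow}(n,\sigma(n,s))}\right).$$

In particular, $\Pi$ is secure with polynomial precision if and only if it is a $p$-implementation for two-session games for some polynomial $p$.

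Call $\Pi$ *traditionally secure* if every PPT adversary has a PPT simulator for which the real pair (outputs, view) and the ideal pair (outputs, report) are indistinguishable on all inputs. As in [HP], the requirement $p(n,0)=0$ adds one condition: $\bot$ must simulate $\bot$. We then call $\Pi$ *abort-preserving*.

The following corollary concerns polynomial-time players who, as in Rubinstein's model [Rub], pay for the size of their machines.

**Corollary.** Let $\mathcal M$ be the PPT machines. For $M\ne\bot$, let $C(M)=\max\{|M|,|P|,|\Lambda|\}$. Then $\Pi$ is traditionally secure and abort-preserving if and only if it is a $p$-implementation for two-session games for some $p$.

For the next theorem, let $\varphi:\mathbb N\to\mathbb N$ be computable and nondecreasing, with $\varphi(\ell)\ge\ell+1$ and $\varphi(a+b)\le\varphi(a)\varphi(b)$. Fekete's lemma gives

$$\gamma(\varphi):=\lim_{\ell\to\infty}\frac{\log_2\varphi(\ell)}{\ell}=\inf_{\ell\ge1}\frac{\log_2\varphi(\ell)}{\ell}.$$

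For $M\neq\bot$, define

$$C^\varphi_n(M,v)=\max\{c_0(n),\ \varphi(|M|)+\mathrm{steps}(M,v)\}.$$

Here $P$ is assumed to be PPT, and $c_0(n)\ge n$ is a polynomial large enough for (C2). This cost satisfies (C1)–(C4). The choice $\varphi(\ell)=\ell+1$ charges size plus time, as in [HP]. The choice $\varphi(\ell)=2^\ell$ is polynomially related to Levin's measure $2^{|M|}\cdot\mathrm{time}$ [Lev].

**Theorem 2.** Fix the statistical or computational level.

(a) Assume (C1)–(C4), and let $\Pi$ be a $p$-implementation for the original games. For every PPT adversary $A\ne\bot$ and all $n,s$, there is a finitely supported distribution $\mu$ on $\mathcal M$ such that, with precision $p^*$,

$$\bigl|\mathbb E_{S\sim\mu}\delta(S;\xi,D)\bigr|\le\varepsilon_{A^\uparrow}(n,\sigma(n,s))$$

simultaneously for all inputs of length $n$ and all tests of size at most $s$.

(b) For the cost $C^\varphi$, the following statement holds **if and only if $\gamma(\varphi)>0$**: every $p$-implementation for the original games, with $p$ polynomial, is traditionally secure when the simulator may take polynomial advice depending only on $n$.

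**Theorem 3.** Let $\mathcal M$ be the PPT machines, use $C^\varphi$ with $\varphi(\ell)=\ell+1$, and let $p$ be a sufficiently large polynomial. For each of (a)–(c), there is a protocol that is not computationally secure with any precision, yet is a $p$-implementation with error zero:

(a) for all one-session games, including those with varying lengths;

(b) for all fixed-length games, with any number of sessions;

(c) for all games, if the cost is changed to $1$ for every $M\ne\bot$, which violates only (C4).

In addition:

(d) There is a $p$-implementation for two-session games with error $4^{-n}$ in which some adversary has no simulator with error $O(2^{-n}/n)$.

The counterexamples in Theorems 2 and 3 are unconditional. Their honest senders are computable but not polynomial-time, which [HP] permits. Section 7 also gives polynomial-time versions of Theorem 3(a) and (b) under a complexity assumption.

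## 4. From simulators to equilibria

Fix a $k$-session game and an adversary $A$. For outcomes $o^j=(y^j,v^j)$, put

$$H_\tau(o^1,\dots,o^k)=u_\tau\bigl(y^1,C_{n_\tau}(A,v^1),\dots,y^k,C_{n_\tau}(A,v^k)\bigr).$$

Set $H_\tau=0$ if any argument is $\mathsf{fail}$. Then $U^{\rm re}(A)$ is the expectation of $H_\tau$ over $\tau$ and $k$ independent copies of $\mathrm{Real}(\xi_\tau)$. Let $V_A(S)$ be the corresponding expectation for $\mathrm{Sim}_S(\xi_\tau)$, with precision $p$.

The next lemma uses the speedup construction of [HP].

**Lemma 4.** If $B\in\{\Lambda,\bot\}$ is robust, then $U^{\rm id}(B)\ge V_A(S)$ for every $S\in\mathcal M$.

*Proof.* Success is determined by $n$ and the view $\tilde v$ of $S$. On successful views, with report $v$, set

$$C'_n(S,\tilde v)=\min\{C_n(S,\tilde v),C_n(A,v)\}.$$

Leave all other costs unchanged. The precision condition and $p(n,c)\ge c$ show that $C'$ is a $p$-speedup.

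The cost of $\bot$ is unchanged. So is that of $\Lambda$, because $\Lambda$ never succeeds: its blank report is a view only of $A=\bot$, and success would then require cost zero.

If all sessions succeed, monotonicity shows that $S$ earns at least $H_\tau$ under $C'$. Otherwise it earns at least $0=H_\tau$. Robustness of $B$ finishes the proof. ∎

**Proof of Theorem 1(a).** Let $S$ simulate $A$ with error $\eta_A$. Fixing all but one argument of $H_\tau$ gives a test of size at most $\sigma(n_\tau,s_\tau)$. Replacing real outcomes by simulated ones, one session at a time, gives

$$|U^{\rm re}(A)-V_A(S)|\le k\,\mathbb E_\tau\eta_A(n_\tau,\sigma(n_\tau,s_\tau)).\tag{1}$$

Correctness of $\Pi$ and (C2) give $U^{\rm id}(\Lambda)=U^{\rm re}(P)$. Thus Lemma 4 and (1) prove (I1).

The simulator for $\bot$ must be $\bot$, since any other machine always violates the precision bound. Also $V_\bot(\bot)=U^{\rm id}(\bot)$. So (1), applied to the adversary $\bot$, bounds $|U^{\rm re}(\bot)-U^{\rm id}(\bot)|$. Lemma 4 now proves (I2), with error $k(\eta_A+\eta_\bot)(n,\sigma(n,s))$. ∎

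## 5. From equilibria to one simulator

We prove Theorem 1(b). In this section and the next, $\mathrm{Sim}$ and $\delta$ use precision $p^*$.

### Step 1. The adversary $\bot$

As a simulator for itself, $\bot$ never fails. Given $\xi$ and a test $D$ of size at most $s$, put $d=\mathbb E D(\mathrm{Sim}_\bot(\xi))$. Consider the game with the single input $\xi$ whose utility depends only on the first session:

$$u(a,c)=\begin{cases}d&\text{if }a_Z\text{ is not blank},\\ D(a,\text{blank})\cdot\mathbf 1[c=0]&\text{if }a_Z\text{ is blank}.\end{cases}$$

This is nonincreasing in $c$. In the ideal execution, under every speedup, $\Lambda$ and $\bot$ earn $d$, and every other machine earns at most $d$. Hence $\Lambda$ is robust.

Since $U^{\rm re}(P)=d$, clause (I1) gives $\delta(\bot;\xi,D)\le\varepsilon_\bot(n,\sigma(n,s))$. Using $1-D$ gives the opposite inequality. So $\bot$ simulates $\bot$.

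From now on, fix $A\ne\bot$ and put $e(n,s)=\varepsilon_{A^\uparrow}(n,\sigma(n,s))$. This is an error of the given level.

### Step 2. Deviations give simulators

Consider a session of length $n$ with output vector $a$ and cost $c$. Say that it *passes with outcome $(y,v)$* if:

1. $a$ is obtained from $y$ by replacing $y_i$ with $\langle y_i,v\rangle$;
2. $v$ is a view of $A$ at length $n$, and $y_Z=A(v)$;
3. $c\le q(C_n(A,v))$.

Lowering $c$ preserves passing. At the computational level, passing can be checked in polynomial time. We use two facts.

**(F1)** A real session of $A^\uparrow$ always passes, and its outcome is distributed as $\mathrm{Real}(\xi)$. This follows from (C3).

**(F2)** Suppose an ideal session of $B\ne\bot$ passes with outcome $(y,v)$ under a $p$-speedup $C'$. Then $B^\downarrow$, on the same coins, succeeds with that outcome. Indeed,

$$C_n(B^\downarrow,\tilde v)\le q(C_n(B,\tilde v))\le q\bigl(p(n,C'_n(B,\tilde v))\bigr)\le p^*(n,C_n(A,v)).$$

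### Step 3. A payoff that penalizes squared error

Given $\xi$ and $D$, put $d=\mathbb E D(\mathrm{Real}(\xi))$. Define the two-session payoff

$$Q_{\xi,D}=\begin{cases}\tfrac12\bigl(1-(D(o^1)-d)(D(o^2)-d)\bigr)&\text{if both sessions pass, with outcomes }o^1,o^2,\\ 0&\text{otherwise.}\end{cases}$$

It lies in $[0,1]$ and is nonincreasing in both costs.

At the computational level, its size is polynomial in $n$ and the size of $D$. To evaluate it, check passing, and run $D$ on the two outcomes to get bits $b_1,b_2$. Toss coins $r_1,r_2$ of bias $d$, and accept with probability $\frac12(1-(b_1-r_1)(b_2-r_2))$.

**Lemma 5.** On input $\xi$, the real expected payoff of $A^\uparrow$ from $Q_{\xi,D}$ is $1/2$. For every $B\ne\bot$ and every $p$-speedup, the ideal expected payoff of $B$ is at most

$$\tfrac12\bigl(1-\delta(B^\downarrow;\xi,D)^2\bigr).$$

*Proof.* For $A^\uparrow$, both sessions pass by (F1). The two factors are independent with mean zero, which proves the first claim.

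For the second, couple a session of $B$ with one of $B^\downarrow$ by using the same coins. Put $X=D(\mathrm{Sim}_{B^\downarrow}(\xi))-d$. Then $|X|\le1$ and $\mathbb EX=-\delta$, where $\delta=\delta(B^\downarrow;\xi,D)$.

Let $\alpha$ be the probability that $B$ passes. Let $\beta=\mathbb E[X\mid B\text{ passes}]$, with $\beta=0$ if $\alpha=0$. Convexity gives

$$\delta^2\le\alpha\beta^2+(1-\alpha)=1-\alpha(1-\beta^2).$$

By (F2) and independence of the sessions, the expected payoff of $B$ is

$$\tfrac12\alpha^2(1-\beta^2)\le\tfrac12\alpha(1-\beta^2)\le\tfrac12(1-\delta^2).\qquad∎$$

### Step 4. One test leaves finitely many simulators

Choose a large $n_0$ and any input $\xi_0$ of that length.

If $A$ is PPT, it has finitely many views at this length. Let $c$ be its maximum cost on them, and let $D_0\equiv1$, which has constant size $s_0$.

If $A$ is not PPT, the level is perfect or statistical. Choose $c$ so that the real cost of $A$ on $\xi_0$ is at most $c$ with probability at least $1/2$. Put $D_0(y,v)=\mathbf 1[C_{n_0}(A,v)\le c]$ and $s_0=\infty$.

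In either case, we can take $n_0$ large enough that $e(n_0,s_0)\le1/32$.

By (C4), only finitely many machines in $\mathcal M$ have cost at most $p^*(n_0,c)$ on some view at length $n_0$. Call them $S_1,\dots,S_K$. The list includes $\bot$, so $K\ge1$. No other machine can succeed with a view of $A$ of cost at most $c$. Therefore

$$\delta(S;\xi_0,D_0)\ge\tfrac12\qquad\text{for every }S\notin\{S_1,\dots,S_K\}.\tag{2}$$

### Step 5. One of the survivors passes every test

We claim that some $S_j$ satisfies

$$\delta(S_j;\xi,D)^2\le8K\,e(n,s)\tag{3}$$

for all $n,s$, all inputs of length $n$, and all tests of size at most $s$. This proves Theorem 1(b), since $\sqrt{8Ke}$ has the same level as $e$.

Suppose not. For each $1\le j\le K$, choose an input $\xi_j$ of length $n_j$ and a test $D_j$ of size at most $s_j$ such that

$$\delta_j^2>8K\,e(n_j,s_j),\qquad\text{where }\delta_j=|\delta(S_j;\xi_j,D_j)|.$$

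In particular, $\delta_j>0$. Put

$$\delta_0=\tfrac12,\qquad W=\sum_{j=0}^K\delta_j^{-2},\qquad\pi_j=\frac{\delta_j^{-2}}W,\qquad h=\frac12-\frac1{2W}.$$

Define a two-session game with types $0,\dots,K$ and prior $\pi$. Type $j$ has input $\xi_j$, size bound $\sigma(n_j,s_j)$, and utility

$$u_j=Q_{\xi_j,D_j}+h\cdot\mathbf 1[a^1_Z\text{ is blank and }c^1=0].$$

Both terms are nonincreasing in the costs. A blank action never passes, so at most one term is nonzero. Since $W\ge4$, we have $u_j\in[0,1]$. The machine $\bot$ earns exactly $h$ in both executions, and no other machine receives the second term.

We show that $\bot$ is robust. By (2) and the choice of tests, every $S\in\mathcal M$ has an index $j$ with $|\delta(S;\xi_j,D_j)|\ge\delta_j$. Hence

$$\sum_{j=0}^K\pi_j\,\delta(S;\xi_j,D_j)^2\ge\frac1W.$$

Apply this with $S=B^\downarrow$. Lemma 5 shows that every $B\ne\bot$ earns at most $h$ in the ideal execution, under every $p$-speedup. So $\bot$ is robust.

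In the real execution, $A^\uparrow$ earns $1/2$. Clause (I2) therefore gives

$$\frac1{2W}\le\sum_{j=0}^K\pi_j\,e(n_j,s_j)=\frac1W\sum_{j=0}^K\frac{e(n_j,s_j)}{\delta_j^2}\le\frac1W\left(\frac18+\frac K{8K}\right)=\frac1{4W}.$$

This contradiction proves (3). ∎

### Proof of the corollary

The stated cost satisfies (C1)–(C4). If $\Pi$ is an implementation, Theorem 1(b) gives a PPT simulator for each adversary. Its failure probability is bounded by the error, so $\Pi$ is traditionally secure. Step 1 gives abort preservation.

Conversely, choose a traditional simulator $S_A$ for each $A$, with $S_\bot=\bot$. Define

$$p(n,c)=\max\bigl(\{c\}\cup\{C(S_A):C(A)\le c\}\bigr).$$

The set is finite, so this is a precision function, and $S_A$ always meets its bound. The other conditions for success can be checked in polynomial time and always hold for real outcomes. By indistinguishability, they fail for $S_A$ with negligible probability, or with probability zero at the perfect level. So $\Pi$ is secure with precision $p$, and Theorem 1(a) applies. ∎

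## 6. The original games

**Proof of Theorem 2(a).** The use of minimax here follows [CLP].

Let $c(n)$ be the maximum cost of $A$ at length $n$, and put $R(n)=p^*(n,c(n))$. Let $\mathcal S_n$ be the finite set of machines in $\mathcal M$ with cost at most $R(n)$ on some view at that length. All other machines always fail.

Take finitely many pairs $(\xi_j,D_j)$ of length $n$ and size at most $s$, and a prior $\pi$ on them. Put

$$h=\max_{S\in\mathcal S_n}\sum_j\pi_j\,\mathbb E D_j(\mathrm{Sim}_S(\xi_j)).$$

Define an original game in which type $j$ has input $\xi_j$. It pays $D_j(o)$ for passing with outcome $o$, pays $h$ for a blank action of cost zero, and pays zero otherwise. By (F2), $\bot$ is robust. By (F1) and (I2),

$$\min_{S\in\mathcal S_n}\sum_j\pi_j\,\delta(S;\xi_j,D_j)\le e(n,s).$$

This holds for every $\pi$. The finite minimax theorem therefore gives a distribution $\mu$ on $\mathcal S_n$ with $\mathbb E_\mu\delta(S;\xi_j,D_j)\le e(n,s)$ for all $j$.

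Each such constraint defines a closed subset of the compact simplex on $\mathcal S_n$, and we have shown that any finitely many are satisfiable. Hence one $\mu$ satisfies all of them.

Finally, let $\bar D$ equal $1-D$ on outcomes other than $\mathsf{fail}$. Then

$$\delta(S;\xi,D)+\delta(S;\xi,\bar D)=\Pr[\mathsf{fail}]\ge0.$$

Applying the one-sided bound at size $s+O(1)$, and enlarging $\sigma$, gives the two-sided bound. ∎

**Proof of Theorem 2(b) when $\gamma=\gamma(\varphi)>0$.** Step 1 uses only an original game, so it handles $A=\bot$. Let $A\ne\bot$ be PPT. Then $R(n)$ is polynomially bounded.

Every $S\in\mathcal S_n$ satisfies $2^{\gamma|S|}\le\varphi(|S|)\le R(n)$. Thus $|\mathcal S_n|\le2R(n)^{1/\gamma}$, which is polynomial.

At the statistical level, take $s(n)=\infty$. At the computational level, choose $N_1<N_2<\cdots$ such that $e(n,n^a)\le n^{-a}$ for $n\ge N_a$. Put $s(n)=n^a$ for $N_a\le n<N_{a+1}$. Then $s(n)$ eventually exceeds every polynomial, while $e(n,s(n))$ is negligible.

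Take $\mu$ from part (a) at $(n,s(n))$. The advice consists of $R(n)$, the programs in $\mathcal S_n$, and their weights rounded to a distribution with denominator $2^n$. The simulator samples a program and runs it for at most $R(n)$ steps.

Rounding changes the outcome distribution by at most $|\mathcal S_n|2^{-n}$. The time limit affects only failing runs, whose probability is negligible by the test $D\equiv1$. This is the required simulator. ∎

## 7. Counterexamples

### A family of protocols

There are two players, $Z=\{2\}$, and $f$ gives both players $0^n$. For distributions $\nu_n$ on strings of length at most $n+1$, define $\Pi[\nu]$ as follows. Player 1 sends one message $w\sim\nu_n$ and ignores all incoming messages. Both players output $0^n$.

Each of honest play and $\bot$ has the same payoff in the real and ideal executions. In particular, the deviation $\bot$ satisfies (I1) and (I2) with error zero.

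For $A\ne\bot$ and a sampler $T$, let $S_{A,T}$ draw $w$ from $T$, emulate the real execution of $A$ with that message, copy its action, and report its view. If $T$ is a fixed PPT program, this simulator always succeeds with a polynomial precision independent of $A$.

We use the following consequence of Lemma 4.

> **(∗)** Fix a $k$-session game and a finitely supported distribution on samplers whose simulators always succeed. Draw one sampler and run it $k$ times. Suppose that, at each length $n$ occurring in the game, the resulting law is within total variation distance $\Delta(n)$ of $\nu_n^{\otimes k}$. Then (I1) and (I2) hold in this game with error $\mathbb E_\tau\Delta(n_\tau)$.

Indeed, $U^{\rm re}(A)$ differs from the average of $V_A(S_{A,T})$ by at most that amount.

Let $A_0$ be the PPT adversary that reads the message and halts.

### Proof of Theorem 3

By the time hierarchy theorem, there is a computable bit sequence $(b_j)$ that cannot be computed in time $2^{2^{O(j)}}$. Put $\theta=\sum_{j\ge1}b_j4^{-j}$.

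Sequences differing among their first $j$ bits give sums at least $\frac23 4^{-j}$ apart. So an approximation to $\theta$ within $4^{-j-1}$ determines $b_j$. Consequently, $\theta$ cannot be approximated within $O(1/n)$ in time $2^{\mathrm{poly}(n)}$.

Let $S$ be a PPT simulator for $A_0$, and let $\beta_n$ be the probability that it reports the message $1$ on the all-zero input. Enumerating its coins computes $\beta_n$ in time $2^{\mathrm{poly}(n)}$. Also, $|\beta_n-\nu_n(1)|$ is at most twice the simulation error, by the tests "the message is $1$" and $D\equiv1$.

**(a)** Let $\nu_n=\mathrm{Bernoulli}(\theta)$. Since $\theta$ is computable, a machine halting with probability 1 can sample this distribution. Give the constant samplers $1$ and $0$ weights $\theta$ and $1-\theta$. With one session, (∗) gives error zero. Security would give $|\beta_n-\theta|=O(1/n)$, which is impossible.

**(b)** Let $\nu_n$ be the point mass at $b_n$. In a game of length $n$, the constant sampler $b_n$ gives error zero in (∗) for every $k$. Security would let us compute all but finitely many $b_n$ by rounding $\beta_n$, which is impossible.

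**(c)** Use the protocol from (b). With the constant cost, a sampler containing the table $b_1,\dots,b_N$ meets the precision bound for every $N$. By (∗), the gain in any game is at most $\Pr[n_\tau>N]$. Letting $N\to\infty$ gives error zero. The protocol is insecure as in (b).

**(d)** Let $\nu_n=\mathrm{Bernoulli}(\theta2^{-n})$. Give weight $\theta$ to the sampler $\mathrm{Bernoulli}(2^{-n})$, and weight $1-\theta$ to the constant sampler $0$.

The two laws on pairs of messages have the same marginals. Their probabilities of $(1,1)$ differ by $\theta(1-\theta)4^{-n}$. Their total variation distance is therefore $2\theta(1-\theta)4^{-n}\le4^{-n}$, and (∗) applies. Simulation error $O(2^{-n}/n)$ would give $|2^n\beta_n-\theta|=O(1/n)$, which is impossible. ∎

**Polynomial-time versions.** Suppose some tally language in $\mathrm{NP}\cap\mathrm{coNP}$ lies outside $\mathrm{BPTIME}(2^{O(j)})$, and let $(b_j)$ be its characteristic sequence. Choose $m(n)=\lfloor n^\kappa\rfloor$, with $\kappa>0$ rational and small enough that certificates for $b_1,\dots,b_{m(n)}$ fit into $n$ bits for large $n$.

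Let $f$ tell player 2 whether player 1's input is such a list of certificates. If it is not, player 1 sends "invalid". If it is, player 1 sends a bit of bias $\sum_{j\le m(n)}b_j4^{-j}$ in (a), or the bit $b_{m(n)}$ in (b). These protocols run in polynomial time.

The simulators in (∗) now first obtain the validity bit from the mediator. The errors are at most $4^{-m(n)}$ in (a) and zero in (b). A single PPT simulator, run repeatedly with the mediator's answer set to "valid", would compute $b_j$ in probabilistic time $2^{O(j)}$. So neither protocol is secure.

### Proof of Theorem 2(b) when $\gamma(\varphi)=0$

*Hard distributions.* For $g:\{0,1\}^\ell\to\{0,1\}$, let $\Gamma_g$ be the law of $(r,g(r))$ for uniform $r$. Put $N=2^\ell$.

If one distribution is within total variation distance $1/8$ of both $\Gamma_g$ and $\Gamma_{g'}$, then $g$ and $g'$ differ on at most $N/4$ points. By the entropy bound on Hamming balls, any distribution is this close to at most $2^{0.82N}$ of the $2^N$ distributions $\Gamma_g$.

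There are only $2^{O(\sqrt N\log N)}$ circuits of size at most $\sqrt N$. Hence, for large $\ell$, some $g_\ell$ has the property that no circuit of size $2^{\ell/2}$ samples within $1/8$ of $\Gamma_{g_\ell}$. Choose the first such function by exhaustive search, or the zero function if there is none.

*The protocol.* Let $J(n)$ be the largest $J\in[1,n]$ with $\varphi(J)\le n$, or $1$ if there is none. Since $\varphi(\ell)=2^{o(\ell)}$, we have $J(n)/\log n\to\infty$. Let $\nu_n$ choose $\ell$ uniformly from $\{1,\dots,J(n)\}$ and then sample $\Gamma_{g_\ell}$.

*It is an implementation.* Fix an original game of length $n$. Draw $w\sim\nu_n$, and use the sampler with $w$ hard-wired. The resulting simulator has length $|A|+O(J(n))$. By submultiplicativity, its length charge is at most $\varphi(|A|)\,\mathrm{poly}(n)$.

Its running time is polynomial in $n$, $|A|$ and the running time of $A$. Each of these quantities, and $\varphi(|A|)$, is at most $C^\varphi_n(A,v)$. So the simulator always succeeds with one fixed polynomial precision. By (∗), $\Pi[\nu]$ is an implementation for the original games with error zero.

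*It is not secure.* Suppose $A_0$ has a computational simulator with polynomial advice. Since $f$ is constant, the reported message on the all-zero input is sampled by a circuit of size $n^a$, for some $a\ge1$ and all large $n$.

Put $\ell=\lceil(2a+10)\log_2n\rceil$. For large $n$, we have $\ell\le J(n)$. Every subset of $\{0,1\}^{\ell+1}$ has a membership test of one fixed polynomial size. Therefore the simulated message law, restricted to these strings, is negligibly close in $L^1$ to $\Gamma_{g_\ell}/J(n)$.

Draw $n^2$ independent simulated messages, and output the first of length $\ell+1$, or a fixed string if there is none. Since $J(n)\le n$, the result is within $o(1)$ of $\Gamma_{g_\ell}$. This sampler has circuit size $O(n^{a+4})\le2^{\ell/2}$ for large $n$, contradicting the choice of $g_\ell$. ∎
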